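\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs,cite}
\newcommand{\V}[1]{\mathbf{#1}}
\newcommand{\T}{^{\mathrm{T}}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\PR}{\mathcal{P}_{\mathrm{R}}}
\newcommand{\Prob}{\mathscr{P}_{\mathrm{R}}}
\newcommand{\Nt}{N_{\mathrm{t}}}
\newcommand{\Nr}{N_{\mathrm{r}}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Exact Robust Power Optimization for\\ Network Localization and Its Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A localization network has to allocate its transmit power before the directions of the objects are known precisely. The resulting robust problem has so far been approximated by second-order cone programs (SOCPs) that become optimal only as their size tends to infinity. In this paper, we determine when the approximation can be removed. For active localization with $N$ anchors, we show that the robust problem is exactly an SOCP with at most $3N+1$ three-dimensional cones per localization requirement, and that $\lfloor (N-1)/4\rfloor$ cones can be necessary. For passive (radar) localization, we show that the feasible set need not have a second-order cone representation of any size, even with two receive antennas. We then develop a polynomial-size SOCP whose power is within a factor $1+6\delta^2$ of the optimum, where $\delta\le 1/2$ bounds the angular uncertainty. This order is optimal: achieving a factor $1+c\,\delta^2$ is NP-hard for an absolute constant $c>0$.
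\end{abstract}

\section{Introduction}

\IEEEPARstart{R}{ange-based} localization relies on signals whose power is a limited resource. In wireless network localization (WNL), an active agent measures its distances to anchors \cite{SheWin10}. In radar network localization (RNL), a passive target reflects signals from transmit antennas to receive antennas \cite{GodPetPoo11}. In both cases the accuracy is commonly measured by the squared position error bound (SPEB), which depends on the transmit powers and on the directions of the nodes as seen from the object.

These directions are known only approximately when the powers are chosen. A robust allocation must therefore meet the accuracy requirement for all angles in given intervals. This is a convex problem with infinitely many constraints, and evaluating its worst case is a nonconvex maximization. Two questions arise:
\begin{enumerate}
\item whether the robust problem can be written as a single finite second-order cone program (SOCP), as the problem with known angles can;
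\item how closely its optimum can be approached by efficient algorithms when it cannot.
\end{enumerate}

Li \emph{et al.}\ \cite{LiSheZhaWin13} gave a conservative semidefinite relaxation of the robust problem. The closest work to ours is that of Shen, Dai, and Win \cite{SheDaiWin14}. For WNL, they bounded the worst-case SPEB using $M$ sampled directions and obtained SOCPs with $M$ cones per requirement and relative error $O(M^{-2})$ \cite[Props.~4--7]{SheDaiWin14}. The constant in this bound, and the least admissible $M$, grow without limit as the geometry becomes ill conditioned. They also gave smaller SOCPs for WNL and RNL without a bound on the performance loss. Later studies treated cooperative networks \cite{DaiSheWin15a}, navigation \cite{DaiSheWin15b}, and exact algorithms for known parameters \cite{DaiSheWin18}; see the survey \cite{WinDaiSheChrPoo18}. Worst-case phasor sums with fixed weights also occur in array analysis, where they are enclosed by polygons \cite{Arn23}. To our knowledge, neither an exact finite formulation for WNL nor an approximation ratio for the robust RNL model of \cite{SheDaiWin14} has been obtained.

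In this paper, we answer both questions for the uncertainty models of \cite{SheDaiWin14}. Our contributions are as follows.
\begin{itemize}
\item We prove that the robust WNL problem is equivalent to an SOCP of linear size, for every geometry and every level of uncertainty. We also prove that its number of cones is optimal up to a constant factor.
\item We prove that the same statement fails for RNL. An exact SOCP exists for one receive antenna, but with two the feasible set may have no second-order cone (SOC) representation at all.
\item We develop an SOCP for RNL with approximation ratio $1+O(\delta^2)$, where $\delta$ is the angular uncertainty. The ratio does not depend on the size or the geometry of the network, whereas the loss of the earlier radar relaxations can be unbounded.
\item We prove that the order $\delta^2$ cannot be improved in polynomial time unless $\mathrm{P}=\mathrm{NP}$.
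\end{itemize}

Section~\ref{sec:model} states the models and the robust problem. Sections~\ref{sec:active} and~\ref{sec:passive} treat active and passive localization, respectively. Section~\ref{sec:disc} discusses extensions and limitations, Section~\ref{sec:num} gives closed-form examples, and the last section concludes.

\emph{Notation}: $\I$ is the imaginary unit; $\V{u}(\phi):=[\,\cos\phi\;\;\sin\phi\,]\T$; $\V{1}$ is the all-ones vector; $\V{x}\succeq\V{0}$ means that $\V{x}$ has nonnegative entries; $\|\cdot\|$ and $\|\cdot\|_1$ are the Euclidean and $\ell_1$ norms. A set has an \emph{SOC representation with $n$ cones} if it is a projection of a set defined by $n$ SOC constraints, of any dimensions, and any finite number of linear constraints.

\section{Problem Formulation}\label{sec:model}

In this section, we recall the models of \cite{SheDaiWin14} and express the robust requirement through one scalar function.

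\subsection{System Models}

The robust problem in \cite{SheDaiWin14} has one requirement for each object and each disk in a cover of its uncertainty region. We describe one such requirement. The constraints derived below are simply repeated when there are several. The vector of transmit powers is $\V{x}\succeq\V{0}$.

\subsubsection*{Wireless Network Localization}
With $N$ anchors, the equivalent Fisher information matrix (EFIM) of the agent is
\begin{align*}
\V{J}=\sum_{j=1}^{N}\xi_j x_j\,\V{u}(\phi_j)\V{u}(\phi_j)\T,\qquad |\phi_j-\hat\phi_j|\le\tilde\phi_j .
\end{align*}

\subsubsection*{Radar Network Localization}
With $\Nt$ transmit and $\Nr$ receive antennas, the EFIM of the target is
\begin{align*}
\V{J}=\sum_{k=1}^{\Nr}\sum_{j=1}^{\Nt}\xi_{kj}x_j\,\V{u}(\phi_{kj})\V{u}(\phi_{kj})\T,\quad \phi_{kj}=\frac{\psi_k+\varphi_j}{2}
\end{align*}
where $|\psi_k-\hat\psi_k|\le\tilde\psi_k$ and $|\varphi_j-\hat\varphi_j|\le\tilde\varphi_j$.

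In both models, the angles of different nodes vary independently, and the half-widths $\tilde\phi_j,\tilde\psi_k,\tilde\varphi_j$ lie in $[0,\pi/2)$. The equivalent ranging coefficients (ERCs) $\xi_j,\xi_{kj}\ge0$ also vary in intervals, independently of the angles. The SPEB is nonincreasing in each ERC, so we fix the ERCs at their lower endpoints.\footnote{In \cite{SheDaiWin14}, the lower endpoint of $\xi_{kj}$ is a nonnegative channel coefficient times a geometric factor, which is positive unless $\psi_k-\varphi_j$ can equal $\pi$ modulo $2\pi$. Adding one constant to all transmit angles does not change the SPEB for given ERCs. A generic constant in Appendix~\ref{apd:nosoc}, and $\pi/8$ in Appendix~\ref{apd:hard}, makes all geometric factors positive. Hence the networks constructed there do occur in that model.}

\subsection{Performance Metric}

Write either EFIM as a sum over links $l$ with weights $y_l$ and angles $\phi_l$, where $y_l$ is $\xi_jx_j$ or $\xi_{kj}x_j$. Define
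\begin{align*}
T(\V{x}):=\sum_l y_l,\qquad Z:=\sum_l y_l\,e^{2\I\phi_l},\qquad S(\V{x}):=\max|Z|
\end{align*}
where the maximum is over all admissible angles. The eigenvalues of $\V{J}$ are $(T\pm|Z|)/2$. The worst-case value of the SPEB $\mathrm{tr}\{\V{J}^{-1}\}$ is therefore
\begin{align}\label{eq:speb}
\PR(\V{x})=\frac{4\,T(\V{x})}{T(\V{x})^2-S(\V{x})^2}
\end{align}
with the value $+\infty$ when $S=T$.

\subsection{Robust Formulation}

For a requirement $\varrho>0$, let $\mathcal{F}:=\{\V{x}\succeq\V{0}:\PR(\V{x})\le\varrho\}$. The robust power allocation problem is
\begin{align*}
\Prob:\quad\min_{\V{x}}\;\;\V{1}\T\V{x}\quad\text{s.t.}\quad \V{x}\in\mathcal{F}\cap\mathcal{X}
\end{align*}
where $\mathcal{X}$ is a polyhedron that collects any further constraints, such as individual power limits. The first part of the next lemma is the cone form used in \cite[Prop.~3]{SheDaiWin14}.

\begin{lemma}\label{lem:basic}
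Let $\V{x}\succeq\V{0}$. Then $\V{x}\in\mathcal{F}$ if and only if some $s\ge S(\V{x})$ satisfies
\begin{align}\label{eq:outer}
\big\|[\,s\;\;\;2\varrho^{-1}\,]\big\|\le T(\V{x})-2\varrho^{-1}.
\end{align}
Moreover, let $\tau\in(0,1)$ and $T_\tau:=4/[\varrho(1-\tau^2)]$. If $T(\V{x})=T_\tau$, then $\V{x}\in\mathcal{F}$ if and only if $S(\V{x})\le\tau T_\tau$.
\end{lemma}

\begin{IEEEproof}
By squaring, (\ref{eq:outer}) is equivalent to $T>0$ and $s^2\le T^2-4T/\varrho$. Both claims now follow from (\ref{eq:speb}).
\end{IEEEproof}

\section{Exact SOCP Formulation for Active Localization}\label{sec:active}

In this section, we first transform the robust WNL problem into an SOCP and then bound the size of every such transformation from below.

\subsection{Optimal Power Allocation}

Let $\alpha_j=2\hat\phi_j$ and $w_j=2\tilde\phi_j$. Since $|Z|=\max_\theta\mathrm{Re}\{e^{-\I\theta}Z\}$ and the angles vary independently, we have, as in \cite[App.~B]{SheDaiWin14},
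\begin{align}\label{eq:support}
S(\V{x})=\max_{\theta}\sum_{j=1}^N\xi_jx_j\,h_j(\theta)
\end{align}
where $h_j(\theta):=\max_{|\epsilon|\le w_j}\cos(\alpha_j+\epsilon-\theta)$. Instead of sampling $\theta$, we use the explicit form
\begin{align*}
h_j(\theta)=\begin{cases}
\cos(\theta-\alpha_j+w_j), & \alpha_j-\pi\le\theta\le\alpha_j-w_j\\
1, & \alpha_j-w_j\le\theta\le\alpha_j+w_j\\
\cos(\theta-\alpha_j-w_j), & \alpha_j+w_j\le\theta\le\alpha_j+\pi .
\end{cases}
\end{align*}
The breakpoints $\alpha_j\pm w_j$ and $\alpha_j+\pi$ divide the circle into $Q\le3N$ closed arcs. These arcs do not depend on $\V{x}$. Let arc $q$ have midpoint $m_q$ and half-width $\omega_q\in(0,\pi)$. On it, each $h_j$ is either constant or a linear function of $\V{u}(\theta)$. Collecting terms gives
\begin{align}\label{eq:cell}
\sum_{j=1}^N\xi_jx_j\,h_j(\theta)=c_q(\V{x})+\V{v}_q(\V{x})\T\V{u}(\theta)
\end{align}
for $|\theta-m_q|\le\omega_q$, where $c_q(\V{x})\in\mathbb{R}$ and $\V{v}_q(\V{x})\in\mathbb{R}^2$ are linear in $\V{x}$.

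\begin{proposition}\label{pro:exact}
For $\V{x}\succeq\V{0}$, the inequality $S(\V{x})\le s$ holds if and only if there are $\mu_1,\ldots,\mu_Q\ge0$ such that
\begin{align}\label{eq:cones}
\big\|\V{v}_q(\V{x})+\mu_q\V{u}(m_q)\big\|\le s-c_q(\V{x})+\mu_q\cos\omega_q,\;\;\forall q.
\end{align}
Consequently, $\Prob$ for WNL is equivalent to the SOCP
\begin{align*}
\min_{\V{x},\,s,\,\boldsymbol{\mu}}\quad&\V{1}\T\V{x}\\
\text{s.t.}\quad&\text{(\ref{eq:outer}), (\ref{eq:cones})},\quad\boldsymbol{\mu}\succeq\V{0},\quad\V{x}\succeq\V{0},\quad\V{x}\in\mathcal{X}.
\end{align*}
This program has at most $3N+1$ cones, each of dimension three. Apart from $\mathcal{X}$, it can be written with $O(N)$ variables and nonzero coefficients in $O(N\log N)$ operations.
\end{proposition}

\begin{IEEEproof}
The convex hull of $\{\V{u}(\theta):|\theta-m|\le\omega\}$ is
\begin{align*}
\{\V{z}:\|\V{z}\|\le1,\;\V{u}(m)\T\V{z}\ge\cos\omega\}
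\end{align*}
and it has an interior point when $\omega>0$. We dualize the linear constraint, as is standard in robust optimization \cite{BenGhaNem09}. By Slater's condition,
\begin{align*}
\max_{|\theta-m|\le\omega}\V{v}\T\V{u}(\theta)=\min_{\mu\ge0}\big\{\|\V{v}+\mu\V{u}(m)\|-\mu\cos\omega\big\}
\end{align*}
and the minimum is attained. Applying this to (\ref{eq:cell}) on each arc and using (\ref{eq:support}) proves the first claim. The second follows from Lemma~\ref{lem:basic}.

For the last claim, sort the breakpoints and introduce $c_q$ and $\V{v}_q$ as variables. Defining $(c_1,\V{v}_1)$ takes $O(N)$ coefficients. The difference $(c_{q+1},\V{v}_{q+1})-(c_q,\V{v}_q)$ involves only the anchors with a breakpoint between arcs $q$ and $q+1$. Each anchor has at most three breakpoints, so all differences together take $O(N)$ coefficients.
\end{IEEEproof}

\begin{remark}
Proposition~\ref{pro:exact} replaces the convergent sequence in \cite[Props.~4--7]{SheDaiWin14} by one program with no error. It needs no accuracy parameter and no condition on the geometry, and it holds for every $\mathcal{X}$. Its number of nonzero coefficients has the same order as that of the nonrobust SOCP.
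\end{remark}

\subsection{Number of Cones}

The nonrobust requirement needs only one cone, so one may ask whether $o(N)$ cones suffice in the robust case. The following lemma is our tool for this question and for Section~\ref{sec:passive}. Part (a) is the neighborliness obstruction of Fawzi \cite{Faw19}, Averkov \cite{Ave19}, and Saunderson \cite{Sau20}. Part (b) is a counting variant, proved with faces of cones as in \cite{Sau20}.

\begin{lemma}\label{lem:faces}
Let $\mathcal{G}$ have an SOC representation with $n_{\mathrm{c}}$ cones, and let $\{\ell_\theta\}_{\theta\in\Theta}$ be affine functions that are nonnegative on $\mathcal{G}$. Call $E\subseteq\Theta$ \emph{attained} if $E=\{\theta:\ell_\theta(\V{x})=0\}$ for some $\V{x}\in\mathcal{G}$.
\begin{itemize}
\item[(a)] If $\Theta$ is infinite, then some two-element subset of $\Theta$ is not attained.
\item[(b)] Let $\Theta$ be the disjoint union of $n$ infinite sets. If every set consisting of one element from each of them is attained, then $n_{\mathrm{c}}\ge n$.
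\end{itemize}
\end{lemma}

\begin{IEEEproof}
See Appendix~\ref{apd:faces}.
\end{IEEEproof}

\begin{proposition}\label{pro:lower}
For every $N\ge5$, there is a wireless network with $N$ anchors for which every SOC representation of $\mathcal{F}$ has at least $\lfloor(N-1)/4\rfloor$ cones.
\end{proposition}

\begin{IEEEproof}
See Appendix~\ref{apd:lower}.
\end{IEEEproof}

\begin{remark}
The number of cones needed in the worst case is thus $\Theta(N)$. The lower bound allows cones of any dimension and any number of auxiliary variables and linear constraints.
\end{remark}

\section{Robust Power Allocation for Passive Localization}\label{sec:passive}

In this section, we show that robust RNL has no exact SOC formulation in general. We then develop an efficient algorithm, prove that its loss has the optimal order, and give an asymptotically optimal algorithm. Throughout, $\delta\in(0,\pi/2)$ is an upper bound on all half-widths $\tilde\psi_k$ and $\tilde\varphi_j$.

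\subsection{Nonexistence of Exact Formulations}

For RNL, we have
\begin{align}\label{eq:Zradar}
Z=\sum_{k,j}\xi_{kj}x_j\,e^{\I(\psi_k+\varphi_j)}.
\end{align}
If $\Nr=1$, the receive angle does not affect $|Z|$, and Proposition~\ref{pro:exact} applies with $\alpha_j=\hat\varphi_j$ and $w_j=\tilde\varphi_j$. In general, however, links that share an antenna share an angle, and (\ref{eq:support}) fails. It is stated in \cite[Sec.~IV-B]{SheDaiWin14} that the WNL analysis carries over to RNL. Applied to the link angles $\phi_{kj}$, that analysis converges to the larger worst case in which all links vary independently, which can be far from $\PR$ (see Section~\ref{sec:num}). The next proposition shows that the two scenarios differ in an essential way.

\begin{proposition}\label{pro:nosoc}
For every sufficiently small $\delta>0$, there is a radar network with $\Nt=6$, $\Nr=2$, and all half-widths equal to $\delta$, for which $\mathcal{F}$ has no SOC representation.
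\end{proposition}

\begin{IEEEproof}
See Appendix~\ref{apd:nosoc}.
\end{IEEEproof}

\subsection{Efficient Algorithm}

The worst-case value of the smaller eigenvalue of $\V{J}$ is
\begin{align}\label{eq:lam}
\lambda_{\mathrm{R}}(\V{x}):=\frac{T-S}{2}=\min\sum_{k,j}\xi_{kj}x_j\sin^2(\phi_{kj}-\theta)
\end{align}
where the minimum is over the admissible angles and $\theta\in[0,\pi]$. We keep the coupling between the links and approximate the sine instead. It is important that the error is relative, even near the zeros of the sine.

\begin{lemma}\label{lem:chord}
Let $0<\Lambda<\pi$ and $\Gamma:=(\Lambda/\sin\Lambda)^2$. On every interval $[a,b]$ with $0<b-a\le\Lambda$, there is an affine function $\ell$ such that $\ell(t)^2\le\sin^2t\le\Gamma\,\ell(t)^2$.
\end{lemma}

\begin{IEEEproof}
After a shift by a multiple of $\pi$, either $0\in[a,b]$ or $[a,b]\subseteq[0,\pi]$. In the first case $|t|\le\Lambda$, and $\ell(t)=t\sin\Lambda/\Lambda$ satisfies $|\ell(t)|\le|\sin t|\le|t|$. In the second case, take the chord $\ell(t)=[(b-t)\sin a+(t-a)\sin b]/(b-a)$. Concavity gives $0\le\ell(t)\le\sin t$, and
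\begin{align*}
\sin t&=\frac{\sin(b-t)\sin a+\sin(t-a)\sin b}{\sin(b-a)}\\
&\le\frac{b-a}{\sin(b-a)}\,\ell(t)\le\frac{\Lambda}{\sin\Lambda}\,\ell(t).
\end{align*}
\end{IEEEproof}

Choose an integer $M$ with $\Lambda:=2\delta+\pi/M<\pi$, and divide $[0,\pi]$ into $M$ equal intervals. For $\theta$ in the $m$th interval, rescale the variables $(\{\psi_k\},\{\varphi_j\},\theta)$ affinely to a vector $\V{z}\in[-1,1]^{\Nr+\Nt+1}$. Then $\phi_{kj}-\theta$ is affine in $\V{z}$ and ranges over an interval of length at most $\Lambda$. Lemma~\ref{lem:chord} gives affine functions
\begin{align*}
\ell_{kjm}(\V{z})=b_{kjm}+\V{a}_{kjm}\T\V{z}
\end{align*}
with $\ell_{kjm}^2\le\sin^2(\phi_{kj}-\theta)\le\Gamma\ell_{kjm}^2$. Each $\V{a}_{kjm}$ has at most three nonzero entries. Consider the following constraints on $\V{x}\succeq\V{0}$ and auxiliary variables $\lambda$, $\mu_{kjm}$, and $\nu_{kjm}\ge0$:
\begin{align}
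&\big\|[\,T(\V{x})-2\lambda\;\;\;2\varrho^{-1}\,]\big\|\le T(\V{x})-2\varrho^{-1}\label{eq:r1}\\
&\mu_{kjm}^2\le\xi_{kj}x_j\,\nu_{kjm},\quad\forall k,j,m\label{eq:r2}\\
&\lambda\le\sum_{k,j}(2b_{kjm}\mu_{kjm}-\nu_{kjm})\notag\\
&\qquad\quad-2\Big\|\sum_{k,j}\mu_{kjm}\V{a}_{kjm}\Big\|_1,\quad\forall m.\label{eq:r3}
\end{align}
They form an SOC system with $M\Nt\Nr+1$ three-dimensional cones and $O(M\Nt\Nr)$ nonzero coefficients.

\begin{proposition}\label{pro:approx}
The system (\ref{eq:r1})--(\ref{eq:r3}) is solvable for a given $\V{x}\succeq\V{0}$ if and only if $\overline{\mathcal{P}}(\V{x})\le\varrho$, for a function $\overline{\mathcal{P}}$ satisfying
\begin{align*}
\PR(\V{x})\le\overline{\mathcal{P}}(\V{x})\le\Gamma\,\PR(\V{x}),\qquad\forall\,\V{x}\succeq\V{0}.
\end{align*}
If $\delta\le1/2$ and $M=\lceil\pi/\delta\rceil$, then $\Gamma\le1+6\delta^2$.
\end{proposition}

\begin{IEEEproof}
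See Appendix~\ref{apd:approx}.
\end{IEEEproof}

\begin{remark}
Minimizing $\V{1}\T\V{x}$ over $\mathcal{X}$ subject to (\ref{eq:r1})--(\ref{eq:r3}) always guarantees the requirement $\varrho$. It uses no more power than the optimum for the requirement $\varrho/\Gamma$. When $\V{x}\succeq\V{0}$ is the only linear constraint, the identity $\PR(\Gamma\V{x})=\PR(\V{x})/\Gamma$ shows that the power is at most $\Gamma$ times the optimum of $\Prob$.
\end{remark}

\subsection{Optimality of the Approximation Ratio}

The factor $\Gamma$ does not tend to one as $M\to\infty$. We next show that a loss of order $\delta^2$ is unavoidable for efficient algorithms of any kind.

\begin{proposition}\label{pro:hard}
Fix $\delta\in(0,10^{-4}]$. It is NP-hard to approximate the optimal value of $\Prob$ for RNL within a factor $1+\delta^2/2000$. This holds even when all half-widths equal $\delta$ and $\V{x}\succeq\V{0}$ is the only linear constraint.
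\end{proposition}

\begin{IEEEproof}
See Appendix~\ref{apd:hard}.
\end{IEEEproof}

\begin{remark}
For $\delta>10^{-4}$, the networks with half-widths at most $\delta$ include those with half-widths $10^{-4}$. Hence there is an absolute constant $c>0$ such that, for every fixed $\delta\in(0,1/2]$, the ratio $1+c\,\delta^2$ is NP-hard, while a polynomial-size SOCP attains $1+6\delta^2$.
\end{remark}

\subsection{Asymptotically Optimal Algorithm}

A ratio tending to one is possible at a cost that is exponential in $\Nr$ only. Divide the arc $\{e^{\I\psi}:|\psi-\hat\psi_k|\le\tilde\psi_k\}$ into $L$ equal parts. Let $\mathcal{V}_k$ consist of the $L+1$ division points and the $L$ intersections of the tangents at consecutive division points. Define
\begin{align*}
\overline{S}(\V{x}):=\max_{\{v_k\in\mathcal{V}_k\}}\;\max_{\{\varphi_j\}}\Big|\sum_jx_j\Big(\sum_k\xi_{kj}v_k\Big)e^{\I\varphi_j}\Big| .
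\end{align*}

\begin{proposition}\label{pro:asym}
The inequality $\overline{S}(\V{x})\le s$ has an SOC representation with at most $3\Nt(2L+1)^{\Nr}$ cones. Let $\PR(\V{x})<\infty$ and $B:=T^2/(T^2-S^2)$. If $B\tan^2(\delta/L)<1$, then
\begin{align*}
\PR(\V{x})\le\frac{4T}{T^2-\overline{S}^2}\le\frac{\PR(\V{x})}{1-B\tan^2(\delta/L)} .
\end{align*}
\end{proposition}

\begin{IEEEproof}
For fixed $\{v_k\}$, the inner maximum is a WNL worst case, so (\ref{eq:cones}) represents it with at most $3\Nt$ cones. The $k$th arc lies in the convex hull of $\mathcal{V}_k$, and $|Z|$ is convex in $(e^{\I\psi_k})_k$. Hence $S\le\overline{S}$. Every point of $\mathcal{V}_k$ is within $\epsilon=\sec(\delta/L)-1$ of the arc, so $\overline{S}\le S+\epsilon T$. Therefore $\overline{S}^2-S^2\le\epsilon(2+\epsilon)T^2=T^2\tan^2(\delta/L)$, which gives the claim.
\end{IEEEproof}

\section{Discussions}\label{sec:disc}

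In this section, we comment on related formulations and on the scope of the results.

\subsection{Other Formulations}

Proposition~\ref{pro:exact} represents $S$ itself, so it also gives exact SOCPs for other WNL problems. Since (\ref{eq:outer}) is an SOC constraint jointly in $(\V{x},s,\varrho^{-1})$, one can minimize the largest worst-case SPEB under a power budget. The worst-case maximum directional error bound of \cite{LiSheZhaWin13} equals $2/(T-S)$, and a requirement on it is linear in $(\V{x},s)$. A known prior information matrix adds two rank-one terms with constant weights and zero half-widths, and the proof is unchanged.

\subsection{Scope of the Results}

Our upper and lower bounds agree in order, for both the number of cones and the approximation ratio, but we have not determined the best constants. The hardness constant in particular is very small. The radar SOCP has size $O(\Nt\Nr/\delta)$, and we do not know whether the factor $1/\delta$ is necessary.

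All results concern the interval models of \cite{SheDaiWin14}. These models enclose the parameters generated by an uncertain position, so our allocations are safe for position uncertainty. The exactness and hardness statements do not address the smaller set in which all parameters are functions of one planar position.

\section{Numerical Examples}\label{sec:num}

In this section, we compare the formulations on two networks whose optima have closed forms. No simulations are involved.

\subsection{Wireless Network Localization}

Take two anchors with unit ERCs, a small $w_1=w_2=w$, and $\alpha_{1},\alpha_2=\pi/M\pm(\zeta+w)$, where $0<\zeta<\pi/2$. The bisector $\pi/M$ is one of the $M$ directions sampled in \cite[Prop.~4]{SheDaiWin14}. By symmetry and convexity, equal powers are optimal for both the exact and the sampled program. Then $S=T\cos\zeta$, and Proposition~\ref{pro:exact} gives the optimum $4/(\varrho\sin^2\zeta)$ with at most seven cones. The sampled program replaces $S$ by $S/\cos(\pi/M)$. It is infeasible if $\pi/M\ge\zeta$, and otherwise its power exceeds the optimum by the factor
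\begin{align*}
\frac{\sin^2\zeta\,\cos^2(\pi/M)}{\cos^2(\pi/M)-\cos^2\zeta} .
\end{align*}
For $\zeta=30^\circ$, this factor is $2.06$, $1.13$, and $1.03$ at $M=8$, $16$, and $32$. For $\zeta=10^\circ$, the program is infeasible at $M=16$, and the factor is $1.45$ at $M=32$.

\subsection{Radar Network Localization}

Take $\Nt=1$, $\Nr=2$, unit ERCs, all half-widths equal to $\delta<\pi/8$, and $\hat\psi_2-\hat\psi_1=\gamma\in[4\delta,\pi]$. The transmit angle cancels in $|Z|$, so $\PR=2/[x\sin^2(\gamma/2-\delta)]$. The radar relaxations of \cite{SheDaiWin14} bound the deviation of each link separately. They are therefore at least as conservative as the independent-link value $2/[x\sin^2(\gamma/2-2\delta)]$.

At $\gamma=\pi/2$, their loss is at least the factor
\begin{align*}
\frac{1-\sin2\delta}{1-\sin4\delta}=1+2\delta+O(\delta^2)
\end{align*}
which is $1.31$ for $\delta=0.1$. At $\gamma=4\delta$, they are infeasible although $\Prob$ is feasible. In contrast, Proposition~\ref{pro:approx} guarantees a factor of at most $1.06$ for every network with $\delta=0.1$.

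\section{Conclusion}

We determined when robust power allocation for network localization has an exact conic formulation. For active localization, it is an SOCP with linearly many cones, and this order is necessary. For passive localization, the angles shared between links can rule out every finite SOC representation. A polynomial-size SOCP nevertheless attains the ratio $1+O(\delta^2)$, and no polynomial-time algorithm improves the order of this loss unless $\mathrm{P}=\mathrm{NP}$.

\appendices

\section{Proof of Lemma~\ref{lem:faces}}\label{apd:faces}

\begin{IEEEproof}
Write $\mathcal{G}=\Pi(\mathcal{K}\cap\mathcal{L})$, where $\Pi$ is linear, $\mathcal{L}$ is an affine subspace, and $\mathcal{K}$ is the product of one polyhedral cone and $n_{\mathrm{c}}$ second-order cones. For (a), suppose that every pair is attained. Then, in both parts, each convex set
\begin{align*}
\mathcal{Y}_\theta:=\{\V{z}\in\mathcal{K}\cap\mathcal{L}:\ell_\theta(\Pi\V{z})=0\}
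\end{align*}
is nonempty. Take $\V{z}^\circ$ in its relative interior. Let $\mathcal{K}^\theta$ be the face of $\mathcal{K}$ that contains $\V{z}^\circ$ in its relative interior \cite[Sec.~18]{Roc70}.

We claim that $\mathcal{Y}_\theta=\mathcal{K}^\theta\cap\mathcal{L}$. For $\V{z}$ in either set, the segment from $\V{z}$ to $\V{z}^\circ$ extends beyond $\V{z}^\circ$ within that set. If $\V{z}\in\mathcal{Y}_\theta$, this gives $\V{z}\in\mathcal{K}^\theta$ by the definition of a face. If $\V{z}\in\mathcal{K}^\theta\cap\mathcal{L}$, then $\ell_\theta\circ\Pi$ is nonnegative on the extended segment and zero at $\V{z}^\circ$, so it is zero at $\V{z}$.

The face $\mathcal{K}^\theta$ is a product of faces of the factors. The polyhedral factor has finitely many faces. A nonempty face of a second-order cone is the origin, a ray, or the whole cone. By the pigeonhole principle, every infinite subset of $\Theta$ therefore contains an infinite family such that, in each factor, the faces are either all equal or pairwise distinct rays of a second-order cone. Call the factors of the latter kind \emph{moving}. We use the following observation: if $\V{z}\in\mathcal{K}^\theta$ for one member of the family, and $\V{z}$ is zero in every moving factor, then $\V{z}\in\mathcal{K}^{\theta}$ for all members.

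For (a), take two members of such a family and a preimage $\V{z}\in\mathcal{K}\cap\mathcal{L}$ of a point attaining this pair. In each moving factor, $\V{z}$ lies on two distinct rays and is thus zero. Hence $\ell_\theta(\Pi\V{z})=0$ for the whole family, a contradiction.

For (b), extract such a family from each of the $n$ sets. Choose one member from each in turn, so that no two choices use the same ray in a factor that is moving for both families. This is possible because each earlier choice excludes finitely many members. A preimage of a point attaining the chosen set is zero in every factor that is moving for two families. By the observation, each family must then have a moving factor that is moving for no other family. Thus $n_{\mathrm{c}}\ge n$.
\end{IEEEproof}

\section{Proof of Proposition~\ref{pro:lower}}\label{apd:lower}

\begin{IEEEproof}
It suffices to treat $N=4n+1$, since additional anchors can be constrained to zero power. All ERCs equal one. Let
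\begin{align*}
\mathcal{A}=\big\{(i+\tfrac13)\tfrac{\pi}{n},\;(i+\tfrac23)\tfrac{\pi}{n}:i=0,\ldots,n-1\big\}.
\end{align*}
For each $a\in\mathcal{A}$, place two anchors with $\alpha_j=a$ and $\alpha_j=a+\pi$, and with $w_j=w$ for a small $w>0$ chosen below. Place one more anchor with $\alpha_0=(n-1)\pi/(2n)$ and $w_0=\pi/2$. For $i=0,\ldots,n-1$, let $\Theta_i$ be a closed interval centered at $i\pi/n$ with a small positive radius, at most $\pi/(12n)$. Then $h_0=1$ on $\Theta=\bigcup_i\Theta_i$.

Fix any $\theta_i\in\Theta_i$ and put $\theta_n=\theta_0+\pi$. Let $a<a'$ be the two elements of $\mathcal{A}$ with index $i$, and define $e_a,e_{a'}$ by
\begin{align*}
\V{u}(\theta_{i+1})-\V{u}(\theta_i)=e_a\V{u}(a+\tfrac\pi2)+e_{a'}\V{u}(a'+\tfrac\pi2).
\end{align*}
When all $\theta_i=i\pi/n$, the coefficients are positive, and the intermediate point $\V{u}(\theta_i)+e_a\V{u}(a+\pi/2)$ has norm $\cos(\pi/3n)/\cos(\pi/6n)<1$. If the intervals $\Theta_i$ are small enough, then for all choices the coefficients remain positive and bounded, and these norms remain bounded away from one.

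The edges $e_a\V{u}(a+\pi/2)$, in increasing order of $a$, lead from $\V{u}(\theta_0)$ to $-\V{u}(\theta_0)$. Together with their negatives they bound a centrally symmetric convex polygon. Its vertices are the points $\pm\V{u}(\theta_i)$ and the intermediate points with both signs. Its support function is
\begin{align*}
H(\theta)=\sum_{a\in\mathcal{A}}\frac{e_a}{2}\,|\sin(\theta-a)| .
\end{align*}
Thus $H\le1$, with equality exactly on $\bigcup_i(\theta_i+\pi\mathbb{Z})$. Moreover, $H\le1-\eta$ within distance $\pi/(12n)$ of $\mathcal{A}+\pi\mathbb{Z}$, where $\eta>0$ does not depend on the choice of the $\theta_i$.

Give both anchors associated with $a$ the power $e_a/(4\sin w)$. Outside the arc $|\theta-\alpha_j|\le w$, we have
\begin{align*}
h_j(\theta)=\cos w\cos(\theta-\alpha_j)+\sin w\,|\sin(\theta-\alpha_j)| .
\end{align*}
Inside it, $h_j$ exceeds this expression by at most $1-\cos w$. The first terms cancel for antipodal anchors, and the $4n$ arcs are disjoint for small $w$. Hence $\sum_{j\ne0}x_jh_j$ equals $H$ outside these arcs and exceeds $H$ by at most $\max_a e_a\tan(w/2)/4$ inside them. Fix $w<\pi/(12n)$ so small that, for all choices of the $\theta_i$, this excess is below $\eta$ and $T':=\sum_{j\neq0}x_j>2$. Set $x_0=T'-2$. Then
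\begin{align*}
\sum_jx_jh_j(\theta)\le T'-1=T(\V{x})/2
\end{align*}
for all $\theta$, and equality holds in $\Theta$ exactly at $\theta_0,\ldots,\theta_{n-1}$.

Scale $\V{x}$ so that $T(\V{x})=T_{1/2}$. By Lemma~\ref{lem:basic} and (\ref{eq:support}), $\V{x}$ belongs to $\mathcal{G}=\mathcal{F}\cap\{T=T_{1/2}\}$, and the functions $\ell_\theta(\V{x})=T_{1/2}/2-\sum_jx_jh_j(\theta)$ are nonnegative on $\mathcal{G}$. So $\{\theta_0,\ldots,\theta_{n-1}\}$ is attained. A representation of $\mathcal{F}$ gives one of $\mathcal{G}$ with the same cones, and Lemma~\ref{lem:faces}(b) completes the proof.
\end{IEEEproof}

\section{Proof of Proposition~\ref{pro:nosoc}}\label{apd:nosoc}

\begin{IEEEproof}
We construct a network in which any two values of $\gamma=\psi_2-\psi_1$ from a small interval can be made the only worst cases. We use the variable $c=\cos\gamma$ for $\gamma\in(0,\pi)$, near $c_0=\cos\gamma_0=-4/5$.

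\emph{Step 1: a degenerate maximum.} Let
\begin{align*}
(z_1,z_2,z_3)=(\tfrac19,4,5),\qquad(v_1,v_2,v_3)=\tfrac1{81}(9,1,71).
\end{align*}
Then $\sum v_i=1$, $\sum v_iz_i=40/9$, and $\sum v_iz_i^2>1780/81$. Define
\begin{align*}
g_i(c):=\sqrt{1+z_i(c-c_0)}=|p_i+q_ie^{\I\gamma}|
\end{align*}
where $p_i,q_i=\frac12\big(\sqrt{1+9z_i/5}\pm\sqrt{1-z_i/5}\big)>0$. The first four derivatives of $g_i$ at $c_0$ are $z_i/2$, $-z_i^2/4$, $3z_i^3/8$, and $-15z_i^4/16$. With $x_i^\circ=500v_i/(27z_i^2)$, the function $G=\sum_ix_i^\circ g_i$ satisfies, at $c_0$,
\begin{align*}
G''=-\frac{125}{27},\quad G'''=\frac{2500}{81},\quad G''''<-\frac{278125}{729}.
\end{align*}
These three numbers are the second, third, and fourth derivatives of $\sqrt{1-c^2}$ at $c_0$. Put $f(c)=-\sqrt{1-c^2}-\kappa c$, with $\kappa$ chosen so that $f'(c_0)=-G'(c_0)$. Then the first three derivatives of $f+G$ vanish at $c_0$, and the fourth is negative. Write $f=R\cos(\gamma+\beta)$ with $R>0$. Since $G'(c_0)>0$, we have $\sin(\gamma_0+\beta)\ne0$.

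\emph{Step 2: two prescribed maxima.} For $0<r<1$, let
\begin{align*}
g_0(c):=\frac{R}{r}\,\big|1+re^{\I(\gamma+\beta)}\big| .
\end{align*}
As $r\to0$, the function $g_0-R/r$ converges to $f$ near $c_0$, together with its first four derivatives. For $F=g_0+\sum_{i=1}^3x_ig_i$, impose the divided-difference conditions
\begin{align*}
F[c_1,c_1]=F[c_1,c_1,c_2]=F[c_1,c_1,c_2,c_2]=0 .
\end{align*}
This is a linear system for $(x_1,x_2,x_3)$. As $(r,c_1,c_2)\to(0,c_0,c_0)$, its matrix converges to a row scaling of the nonsingular matrix $[z_i^m]_{m,i=1}^3$. By Step 1, its solution converges to $(x_1^\circ,x_2^\circ,x_3^\circ)$.

We can therefore fix $r$ and a compact interval $U$ with $c_0$ in its interior such that, for all $c_1,c_2\in U$, the solution is positive and $F''''<0$ on $U$. We also take $U$ so small that $\sin\gamma$ and $\sin(\gamma+\beta)$ do not vanish on it. Newton's interpolation formula gives
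\begin{align*}
F(c)-F(c_1)=F[c_1,c_1,c_2,c_2,c]\,(c-c_1)^2(c-c_2)^2
\end{align*}
and the divided difference is negative. So $F$ attains its maximum over $U$ exactly at $c_1$ and $c_2$.

\emph{Step 3: the network.} Let $\hat\psi_1=0$ and $\hat\psi_2=\gamma_0$. Label the transmit antennas $\mathrm{A},\mathrm{B},\mathrm{C},1,2,3$. Their ERC pairs $(\xi_{1j},\xi_{2j})$ are $(R/r,0)$, $(0,R)$, $(1,0)$, and $(p_i,q_i)$ for $i=1,2,3$. Let $\delta$ be so small that $\cos\gamma\in U$ for $|\gamma-\gamma_0|\le2\delta$, and $\sin(\gamma+\beta')$ has constant sign for these $\gamma$ and $|\beta'-\beta|\le4\delta$.

Restrict to $x_{\mathrm{A}}=x_{\mathrm{B}}$. Antennas A and B contribute to (\ref{eq:Zradar}) a term of modulus
\begin{align*}
x_{\mathrm{A}}\frac{R}{r}\,\big|1+re^{\I(\gamma+\varphi_{\mathrm{B}}-\varphi_{\mathrm{A}})}\big| .
\end{align*}
The difference $\varphi_{\mathrm{B}}-\varphi_{\mathrm{A}}$ ranges over an interval of length $4\delta$. Choose $\hat\varphi_{\mathrm{A}}$ and $\hat\varphi_{\mathrm{B}}$ so that $\beta$ is the endpoint of this interval that maximizes the modulus. By the sign condition, this endpoint is the same for all admissible $\gamma$. The triangle inequality gives
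\begin{align}\label{eq:up}
S(\V{x})\le\max_{c\in U}F(c;\V{x})
\end{align}
where $F(c;\V{x}):=x_{\mathrm{A}}g_0(c)+\sum_{i=1}^3x_ig_i(c)+x_{\mathrm{C}}$.

Now fix $\psi_1=0$, and fix $\varphi_{\mathrm{A}},\varphi_{\mathrm{B}}$ at the values with difference $\beta$. Choose the nominal angles of the other four transmit antennas so that, at $\psi_2=\gamma_0$, their contributions have the same argument as the joint contribution of A and B. The angles that achieve this alignment depend continuously on $\psi_2$ and not on $\V{x}$. They thus remain admissible for $\psi_2$ near $\gamma_0$. Hence there is an interval $\Theta\subseteq U$ around $c_0$ such that
\begin{align}\label{eq:down}
S(\V{x})\ge F(c;\V{x}),\qquad\forall c\in\Theta .
\end{align}

\emph{Step 4: the obstruction.} By the choice of $U$, there is $\tau\in(0,1)$ such that $g_0\le\tau(R/r+R)$ and $g_i\le\tau(p_i+q_i)$ on $U$. Let
\begin{align*}
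\mathcal{G}=\mathcal{F}\cap\{x_{\mathrm{A}}=x_{\mathrm{B}},\;T(\V{x})=T_\tau\}.
\end{align*}
By Lemma~\ref{lem:basic} and (\ref{eq:down}), the affine functions $\ell_c(\V{x})=\tau T_\tau-F(c;\V{x})$, $c\in\Theta$, are nonnegative on $\mathcal{G}$.

Given distinct $c_1,c_2\in\Theta$, take $x_{\mathrm{A}}=x_{\mathrm{B}}=1$ and $x_1,x_2,x_3$ from Step 2. The quantity $\max_UF-\tau T$ is nonpositive at $x_{\mathrm{C}}=0$ and increases with slope $1-\tau$ in $x_{\mathrm{C}}$. Choose $x_{\mathrm{C}}\ge0$ to make it zero, and scale $\V{x}$ so that $T=T_\tau$. By (\ref{eq:up}), $\V{x}\in\mathcal{G}$, and $\ell_c(\V{x})=0$ exactly for $c\in\{c_1,c_2\}$. Every pair is thus attained. By Lemma~\ref{lem:faces}(a), $\mathcal{G}$ has no SOC representation, and hence neither does $\mathcal{F}$.
\end{IEEEproof}

\section{Proof of Proposition~\ref{pro:approx}}\label{apd:approx}

\begin{IEEEproof}
Put $y_{kj}=\xi_{kj}x_j$ and
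\begin{align*}
\lambda_m:=\min_{\V{z}\in[-1,1]^{\Nr+\Nt+1}}\sum_{k,j}y_{kj}\,\ell_{kjm}(\V{z})^2,\quad\underline\lambda:=\min_m\lambda_m .
\end{align*}
By (\ref{eq:lam}) and Lemma~\ref{lem:chord},
\begin{align}\label{eq:sandwich}
\underline\lambda\le\lambda_{\mathrm{R}}\le\Gamma\underline\lambda,\qquad\lambda_{\mathrm{R}}\le T/2 .
\end{align}

We claim that (\ref{eq:r2}) and (\ref{eq:r3}) are solvable if and only if $\lambda\le\underline\lambda$. Fix $m$ and omit the indices. If $y,\nu\ge0$ and $\mu^2\le y\nu$, then $y\ell^2\ge2\mu\ell-\nu$ for every real $\ell$. Summing over the links and minimizing over $\V{z}$ shows that the right-hand side of (\ref{eq:r3}) is at most $\lambda_m$.

Conversely, let $\V{z}^*$ attain $\lambda_m$, and set $\mu=y\,\ell(\V{z}^*)$ and $\nu=y\,\ell(\V{z}^*)^2$ on each link. Then (\ref{eq:r2}) holds. By first-order optimality, $\V{z}^*$ also minimizes the affine function $\sum\mu\,\ell(\V{z})$ over the box. Thus $\sum\mu b-\|\sum\mu\V{a}\|_1=\lambda_m$, and the right-hand side of (\ref{eq:r3}) equals $2\lambda_m-\lambda_m=\lambda_m$. This proves the claim.

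Since $\underline\lambda\le T/2$, the best choice in (\ref{eq:r1}) is $\lambda=\underline\lambda$. The constraint then reads
\begin{align*}
\overline{\mathcal{P}}(\V{x}):=\frac1{\underline\lambda}+\frac1{T-\underline\lambda}\le\varrho
\end{align*}
with $1/0=+\infty$. We have $\PR=1/\lambda_{\mathrm{R}}+1/(T-\lambda_{\mathrm{R}})$, and this expression is decreasing in $\lambda_{\mathrm{R}}$ on $(0,T/2]$. Together with (\ref{eq:sandwich}), this gives
\begin{align*}
\PR\le\overline{\mathcal{P}}\le\frac{\Gamma}{\lambda_{\mathrm{R}}}+\frac1{T-\lambda_{\mathrm{R}}}\le\Gamma\,\PR .
\end{align*}

Finally, $M=\lceil\pi/\delta\rceil$ gives $\Lambda\le3\delta$. The even power series of $(t/\sin t)^2$ has nonnegative coefficients, so $[(3\delta/\sin3\delta)^2-1]/\delta^2$ increases with $\delta$. Its value at $\delta=1/2$ is below $6$.
\end{IEEEproof}

\section{Proof of Proposition~\ref{pro:hard}}\label{apd:hard}

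We use the following consequence of H{\aa}stad's theorem \cite{Has01}. Given $m$ clauses, each with three literals on distinct variables, it is NP-hard to distinguish the case in which all clauses can be satisfied from the case in which every assignment violates at least $m/10$ of them. We call these the \emph{satisfiable} and the \emph{gap} case.

We first encode the formula in a bilinear form. Sign vectors in the kernel of a matrix are used in a similar way for discrepancy problems \cite{ChaNewNik11}, and the hardness of bilinear optimization over a cube is well known \cite{AloNao06}. Here we need two additional properties: a sign pattern that angles can realize, and an equal normalized contribution from every column. The latter prevents the power allocation from evading the hard instance.

\begin{lemma}\label{lem:matrix}
From the formula, one can compute in polynomial time an integer matrix $\V{C}$ with absolute column sums $W_j>0$ and $W=\sum_jW_j$, and angles $a_k\in\{0,\pm\pi/2\}$ and $b_j\in\{\pm\pi/4\}$, such that:
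\begin{itemize}
\item[(a)] $|C_{kj}|\cos(a_k+b_j)=C_{kj}/\sqrt2$ for all $k,j$;
\item[(b)] in the satisfiable case, there are $\pm1$ vectors $\V{s},\V{t}$ with $t_j\sum_kC_{kj}s_k=\frac45W_j$ for every $j$;
\item[(c)] in the gap case, $\V{s}\T\V{C}\V{t}\le(\frac45-\frac1{450})W$ for all $\V{s},\V{t}$ with entries in $[-1,1]$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
Use a $\pm1$ variable for each variable occurring in the formula, two slack variables per clause, and one common variable $\sigma_0$. For each clause, form the sum of its three literals, its two slack variables, and $\sigma_0$. These sums are the entries of $\V{A}\boldsymbol\sigma$, where each row of $\V{A}$ has six nonzero entries, all equal to $\pm1$.

After a global sign change, we may assume $\sigma_0=-1$, and we read $+1$ as true. The slack variables can make the sum of a satisfied clause zero. The sum of a violated clause has modulus at least two. Let $\V{G}=\V{A}\T\V{A}$, $d_l=\sum_i|G_{il}|>0$, and $d=\sum_ld_l\le36m$. In the satisfiable case, $\V{G}\boldsymbol\sigma=\V{0}$ for some $\pm1$ vector $\boldsymbol\sigma$. In the gap case, $\boldsymbol\sigma\T\V{G}\boldsymbol\sigma\ge2m/5\ge d/90$ for all such vectors.

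Split $\V{G}=\V{G}^+-\V{G}^-$ into its entrywise positive and negative parts, put $\V{D}=\mathrm{diag}\{d_l\}$, and define
\begin{align*}
\V{C}=\begin{bmatrix}2\V{D}+\V{G}^-&2\V{D}+\V{G}^-\\2\V{D}&-\V{G}^+\\-\V{G}^+&2\V{D}\end{bmatrix}.
\end{align*}
Column $l$ of either block column has absolute sum $5d_l$, so $W=10d$. Assign the angles $0,-\pi/2,\pi/2$ to the three block rows and $\pi/4,-\pi/4$ to the two block columns. Then (a) holds. Taking $\V{s}=(\boldsymbol\sigma,\boldsymbol\sigma,\boldsymbol\sigma)$ and $\V{t}=(\boldsymbol\sigma,\boldsymbol\sigma)$ with $\V{G}\boldsymbol\sigma=\V{0}$ gives (b).

For (c), bilinearity allows us to consider only $\pm1$ vectors $\V{s}=(\boldsymbol\sigma,\V{s}^1,\V{s}^2)$ and $\V{t}=(\V{t}^1,\V{t}^2)$. The terms of $\V{s}\T\V{C}\V{t}$ involving $s^1_l$ or $t^1_l$ are
\begin{align*}
2d_l\,t^1_l(\sigma_l+s^1_l)+t^1_l[\V{G}^-\boldsymbol\sigma-\V{G}^+\V{s}^2]_l-s^1_l[\V{G}^+\V{t}^2]_l .
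\end{align*}
If $(s^1_l,t^1_l)\ne(\sigma_l,\sigma_l)$, then resetting both to $\sigma_l$ raises the first term by at least $4d_l$ and lowers each of the other two by at most $2d_l$. The same holds for $(s^2_l,t^2_l)$. So the maximum is attained when all five blocks are equal, where the value is $8d-2\boldsymbol\sigma\T\V{G}\boldsymbol\sigma\le8d-d/45$.
\end{IEEEproof}

We now prove the proposition.

\begin{IEEEproof}
For each row $k$ of $\V{C}$, place two receive antennas at the nominal angles $a_k$ and $a_k+\pi$. Denote their angular deviations by $\epsilon_k$ and $\epsilon_k'$. For each column $j$, place two transmit antennas at $b_j$ and $b_j+\pi$, with powers $x_j,x_j'$ and deviations $\eta_j,\eta_j'$. The four links between these two pairs have ERC $|C_{kj}|/(2W_j)$. In addition, give each transmit antenna a private receive antenna, whose nominal angle is the negative of its own, through a link with ERC one. All other ERCs are zero, and all half-widths are $\delta$.

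Then $T=2\cdot\V{1}\T\V{x}$ and $Z=Z_0+Z_1$, where
\begin{align*}
Z_0&=\sum_j\big(x_je^{\I\chi_j}+x_j'e^{\I\chi_j'}\big),\qquad|\chi_j|,|\chi_j'|\le2\delta\\
Z_1&=\sum_{k,j}\frac{|C_{kj}|}{2W_j}\,e^{\I(a_k+b_j)}\big(e^{\I\epsilon_k}-e^{\I\epsilon_k'}\big)\big(x_je^{\I\eta_j}-x_j'e^{\I\eta_j'}\big).
\end{align*}
Here $\chi_j$ is the sum of $\eta_j$ and the deviation of the private receive antenna, and similarly for $\chi_j'$. Let $s^*$ be the minimum of $S(\V{x})$ over $\V{x}\succeq\V{0}$ with $\V{1}\T\V{x}=1$. By (\ref{eq:speb}) and homogeneity, the optimal value of $\Prob$ is
\begin{align}\label{eq:optval}
\frac{2}{\varrho\,[\,1-(s^*/2)^2\,]} .
\end{align}

\emph{Satisfiable case.} Take $\V{s},\V{t}$ from Lemma~\ref{lem:matrix}(b), and set $\epsilon_k=-\epsilon_k'=\delta s_k$ and $\eta_j=-\eta_j'=-\delta t_j$. Let each private receive antenna cancel the deviation of its transmit antenna, so that $Z_0=\V{1}\T\V{x}$. The product of the last two factors in $Z_1$ is
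\begin{align*}
2\I s_k(x_j-x_j')\sin\delta\cos\delta+2s_kt_j(x_j+x_j')\sin^2\delta .
\end{align*}
Averaging $\mathrm{Re}\{Z\}$ over the two scenarios $\pm(\V{s},\V{t})$ removes the first term. By Lemma~\ref{lem:matrix}(a) and (b), the average equals $s_1\cdot\V{1}\T\V{x}$ for every $\V{x}$, where
\begin{align*}
s_1:=1+\frac{4}{5\sqrt2}\,\sin^2\delta .
\end{align*}
Hence $s^*\ge s_1$.

\emph{Gap case.} Take $x_j=x_j'=W_j/(2W)$, so that $\V{1}\T\V{x}=1$. For arbitrary admissible deviations, we can write
\begin{align*}
e^{\I\epsilon_k}-e^{\I\epsilon_k'}&=2\I s_k\,e^{\I\bar\epsilon_k}\sin\delta\\
e^{\I\eta_j}-e^{\I\eta_j'}&=-2\I t_j\,e^{\I\bar\eta_j}\sin\delta
\end{align*}
with $s_k,t_j\in[-1,1]$ and $|\bar\epsilon_k|,|\bar\eta_j|\le\delta$. Thus
\begin{align*}
Z_1=\sin^2\delta\sum_{k,j}\frac{|C_{kj}|}{W}\,s_kt_j\,e^{\I(a_k+b_j+\bar\epsilon_k+\bar\eta_j)}
\end{align*}
and $|Z_1|\le\sin^2\delta$. Also $\cos2\delta\le|Z_0|\le1$, and $\vartheta=\arg Z_0$ satisfies $|\vartheta|\le2\delta$. Since $|\bar\epsilon_k+\bar\eta_j-\vartheta|\le4\delta$, Lemma~\ref{lem:matrix}(a) and (c) give
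\begin{align*}
\mathrm{Re}\{e^{-\I\vartheta}Z_1\}\le\Big[\frac1{\sqrt2}\Big(\frac45-\frac1{450}\Big)+4\delta\Big]\sin^2\delta .
\end{align*}
Using $|Z|\le|Z_0|+\mathrm{Re}\{e^{-\I\vartheta}Z_1\}+|Z_1|^2/(2|Z_0|)$, we obtain $s^*\le s_2$, where
\begin{align*}
s_2:=s_1-\Big[\frac1{450\sqrt2}-4\delta-\frac{\sin^2\delta}{2\cos2\delta}\Big]\sin^2\delta .
\end{align*}

For $\delta\le10^{-4}$, we have $1<s_2<s_1-\delta^2/1000$. The same allocation has $S\le1+\sin^2\delta<2$ in either case, so (\ref{eq:optval}) is always finite. The optimal values in the two cases are separated by a factor of at least
\begin{align*}
\frac{1-s_2^2/4}{1-s_1^2/4}\ge1+\frac{(s_1-s_2)(s_1+s_2)}{4}>1+\frac{\delta^2}{2000} .
\end{align*}
The numbers $s_1$ and $s_2$ depend only on $\delta$. An approximation within the stated factor would therefore distinguish the satisfiable case from the gap case.
\end{IEEEproof}

\end{document}
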